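\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\DD}{\mathbf D}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\Pe}{\mathcal P}

\begin{document}

\title{A Short Proof of the Monotone Approximation\\ to the Wasserstein Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of the Main Results}

Let $\Pe$ be the set of probability measures on $[0,1]$, with the
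$L^2$-Wasserstein distance $d_W$. Quantile functions identify $\Pe$
isometrically with the compact convex set $\G\subset L^2([0,1])$ of
nondecreasing right continuous maps $g:[0,1)\to[0,1]$; the measure belonging
to $g$ is $\chi(g)=g_*\mathrm{Leb}$. For each $\beta>0$, von Renesse and Sturm
\cite{RS} constructed a reversible diffusion $(g_t)$ on $\G$ from the Dirichlet
form
\begin{equation}\label{form}
\EE(u,v)=\int_\G\langle\DD u,\DD v\rangle\,d\Q^\beta,\qquad u,v\in\D,
\end{equation}
where $\DD$ is the gradient in $L^2([0,1])$ and $\Q^\beta$ is the law of the
Dirichlet-Ferguson process. Its image $\mu_t=\chi(g_t)$ is the
\emph{Wasserstein diffusion}.

Sturm \cite{St} showed that restricting $\EE$ to functions of $k$ block averages
of $g$ produces an explicit system of $k$ particles, and that these systems
converge to $(\mu_t)$ along $k=2,4,8,\dots$. We give a short proof of his
results which uses neither martingales nor stochastic calculus. It also yields
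convergence along all integers and a uniform H\"older estimate.

\bigskip

For $a>0$ and $0<x<1$ put
\begin{equation}\label{theta}
\vartheta_a(x)=ae^a\int_0^x\frac{(x-y)^{a-1}}{y^{ay}(1-y)^{a(1-y)}}
\Big[\cos(\pi ay)-\frac{\sin(\pi ay)}{\pi}\log\frac y{1-y}\Big]dy .
\end{equation}
Given $k\in\N$, let $a=\beta/k$. On $\Sigma_k=\{0<x_1<\dots<x_k<1\}$ define
\begin{equation}\label{rho}
\rho_k^\beta(x)=\frac{\Gamma(\beta)}{\Gamma(a)^k}
\int_{x_{k-1}}^{x_k}\!\!\cdots\int_{x_1}^{x_2}\prod_{i=1}^k
\vartheta_a\Big(\frac{x_i-y_{i-1}}{y_i-y_{i-1}}\Big)(y_i-y_{i-1})^{a-2}
\,dy_1\dots dy_{k-1},
\end{equation}
with $y_0=0$ and $y_k=1$, and let $\rho_k^\beta=0$ elsewhere. We shall see in
Theorem \ref{density} that $m_k(dx)=\rho_k^\beta(x)\,dx$ is a probability
measure. The particle system $X^k=(X^{k,1},\dots,X^{k,k})$ is the diffusion on
$\overline\Sigma_k$ generated by the closure $(\E_k,\mathcal D_k)$ in $L^2(m_k)$
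of
\begin{equation}\label{formk}
\E_k(U,V)=k\int\nabla U\cdot\nabla V\,dm_k,\qquad U,V\in\C^1(\R^k).
\end{equation}
Its semigroup is denoted by $T^k_t$.

With $I_i=[\frac{i-1}k,\frac ik)$, define linear maps between $\R^k$ and
$L^2([0,1])$ by
\[
\iota_kx=\sum_{i=1}^kx_i1_{I_i},\qquad
J_kg=\Big(k\int_{I_i}g(t)\,dt\Big)_{i=1,\dots,k},\qquad \pi_k=\iota_kJ_k .
\]
Let $\D_k$ be the closure of $\{U\circ J_k:U\in\C^1(\R^k)\}$ in $\D$ for the
form norm, and let $\V_k$ be the subspace of $J_k$-measurable functions in
$L^2(\G,\Q^\beta)$. We always represent $u\in\V_k$ in the form $U\circ J_k$,
which gives a meaning to $u\circ\iota_k=U$. The semigroup and resolvent of
$(\EE,\D_k)$ on $\V_k$, extended by zero on $\V_k^\perp$, are written $\T^k_t$
and $\GG^k_\alpha$. Those of $(\EE,\D)$ are written $\T_t$ and $\GG_\alpha$.

\begin{theorem}\label{iso}
Let $\beta>0$ and $k\in\N$.

{\bf (i)} The form \eqref{formk} is closable, and its closure is a regular,
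strongly local, recurrent Dirichlet form on $L^2(\overline\Sigma_k,m_k)$. The
map $u\mapsto u\circ\iota_k$ is unitary from $\V_k$ onto $L^2(m_k)$ and carries
$(\EE,\D_k)$ to $(\E_k,\mathcal D_k)$.

{\bf (ii)} For $u\in\V_k$ and $U=u\circ\iota_k$ we have
$\T^k_tu=(T^k_tU)\circ J_k$, that is, $(\T^k_tu)\circ\iota_k=T^k_tU$.

{\bf (iii)} For $g\in\G$, start $X^k$ at $J_kg$ and put $g^k_t=\iota_kX^k_t$.
This defines a continuous strong Markov process on $\G$, with $g_0^k=\pi_kg$,
which is associated with $(\EE,\D_k)$: for bounded Borel functions $u$,
\begin{equation}\label{assoc}
\Ex_g\,u(g^k_t)=\T^k_t(u\circ\pi_k)(g)\qquad\text{for $\Q^\beta$-a.e.\ }g.
\end{equation}

{\bf (iv)} The empirical measures
$\mu^k_t=\chi(g^k_t)=\frac1k\sum_i\delta_{X^{k,i}_t}$ form a continuous,
recurrent strong Markov process on $\Pe$ (not necessarily normal). It is
reversible with respect to the invariant law $(\chi\circ\iota_k)_*m_k$.
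\end{theorem}

\begin{theorem}\label{conv}
Let $\beta>0$.

{\bf (i)} The spaces $\D_{2^n}$ increase with $n$, and their union is dense in
$\D$. As $k\to\infty$ through all integers, $(\EE,\D_k)\to(\EE,\D)$ in the sense
of Mosco, and $\T^k_t\to\T_t$, $\GG^k_\alpha\to\GG_\alpha$ strongly on
$L^2(\G,\Q^\beta)$ for all $t\ge0$, $\alpha>0$.

{\bf (ii)} Start each process in its invariant law. Then $(\mu^k_t)_{t\ge0}$
converges in distribution on $\C(\R_+,\Pe)$ to $(\mu_t)_{t\ge0}$ as
$k\to\infty$. Moreover, for each $p\ge2$ there is a constant $C_p$, independent
of $k$ and $\beta$, such that
\begin{equation}\label{holder}
\Ex\,d_W(\mu^k_s,\mu^k_t)^p\le C_p|t-s|^{p/4}\qquad(s,t\ge0).
\end{equation}
\end{theorem}

Apart from the passage to all $k$ and the bound \eqref{holder}, these are
Theorems 1.1 and 1.2 of \cite{St}. The proof given there rests on three
substantial tools, each of which is replaced here by a few lines of
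calculation.

The first is the Lyons-Zheng decomposition into forward and backward
martingales, which gives tightness. We differentiate one $L^2$-norm instead
(Lemma \ref{gauss}). This device is due to Gaffney and Davies \cite{Ga,Da}; see
\cite{HR,Ja} for its use in small time estimates for general symmetric
diffusions. The second tool is the monotone convergence theorem for quadratic
forms. We only use that $\GG^k_\alpha f$ is an orthogonal projection of
$\GG_\alpha f$, which is C\'ea's lemma \cite{Ce} from the theory of Galerkin
methods. The third is the inversion theory for means of Dirichlet processes
\cite{CR,RGD}. We obtain the formula we need from Hankel's integral, for all
parameters at once. Related contour representations appear in \cite{LR,MP}. The
conditioning argument and the majorant in Section \ref{multi}, the isomorphism,
and the iteration in Section \ref{fdd} follow \cite{St}.

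A different particle system, built on point values of $g$, was studied by
Andres and von Renesse \cite{AR}. They identify its limit under the hypothesis
of Markov uniqueness, which is not needed here.

\section{Gamma Process, Dirichlet Forms and Diffusions}

\subsection{The Measure $\Q^a$}

Let $(\gamma_t)_{t\ge0}$ be the standard Gamma process. It has independent
increments, and $\Ex e^{-\lambda(\gamma_t-\gamma_s)}=(1+\lambda)^{-(t-s)}$ for
$s<t$ and $\lambda\ge0$. By definition, $\Q^a$ is the law of
$g(t)=\gamma_{at}/\gamma_a$, $0\le t\le1$. Independent Gamma variables of common
scale, divided by their sum, have a Dirichlet distribution and are independent
of the sum. Hence $g$ is independent of $\gamma_a$, and its increments over any
partition are Dirichlet distributed. The measure $\Q^a$ has full support in
$\G$ \cite[Section 3]{RS}.

\subsection{The Limit Process}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and
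norm of $L^2([0,1])$, and $(\cdot,\cdot)$ and $\|\cdot\|_2$ for those of
$L^2(\G,\Q^\beta)$. As usual, $\EE_\alpha=\EE+\alpha(\cdot,\cdot)$. A
\emph{cylinder function} is a function
\begin{equation}\label{cyl}
u(g)=U(\langle g,\psi_1\rangle,\dots,\langle g,\psi_n\rangle),\qquad
U\in\C^1(\R^n),\quad\psi_j\in L^2([0,1]).
\end{equation}
Its gradient is $\DD u=\sum_j\partial_jU(\dots)\psi_j$. The form \eqref{form} is
closable on cylinder functions, and its closure $(\EE,\D)$ is a regular,
strongly local, recurrent Dirichlet form \cite[Section 7]{RS}. This is the
result by which the Wasserstein diffusion is defined. As in \cite{St}, it is
our starting point.

\subsection{Two General Facts}\label{facts}

Let $S$ be a compact metric space.

(a) Consider a regular, strongly local Dirichlet form on $L^2(S,m)$, where $m$
is a probability measure of full support, and suppose that the constant $1$
lies in the domain and has zero energy. Then the form is recurrent and is
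associated with an $m$-symmetric strong Markov process with continuous paths and
infinite lifetime \cite[Sections 1.6 and 7.2]{FOT}. Exceptional starting points
are turned into traps.

(b) Let $Y^k$ and $Y$ be continuous $S$-valued processes. If
$\sup_k\Ex\,d(Y^k_s,Y^k_t)^8\le C|t-s|^2$, then the laws of the $Y^k$ are tight
on $\C(\R_+,S)$ (Kolmogorov's criterion). If in addition the finite dimensional
distributions converge to those of $Y$, then $Y^k\to Y$ in distribution
\cite[Chapter 16]{Ka}.

\section{The Law of a Single Mean}

\begin{proposition}\label{mean}
For every $a>0$, the variable $M=\int_0^1g(t)\,dt$ has density $\vartheta_a$
under $\Q^a$. This density is continuous on $(0,1)$ and satisfies
$\vartheta_a(x)\le C_a[x(1-x)]^a$. If $a\le1$, it is strictly positive on
$(0,1)$.
\end{proposition}

\begin{proof}
We start from the Markov-Krein identity, with the Gamma process proof of
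\cite{TVY}. Since $\gamma_aM=\int_0^1(1-t)\,d\gamma_{at}$, independence and
approximation by Riemann sums give
\[
\Ex(1+\lambda M)^{-a}=\Ex e^{-\lambda\gamma_aM}
=\exp\Big(-a\int_0^1\log(1+\lambda t)\,dt\Big),\qquad\lambda>0 .
\]
Put $\lambda=-1/z$ and continue analytically. With principal branches,
\[
\Ex(M-z)^{-a}=F(z):=\exp\Big(-a\int_0^1\log(t-z)\,dt\Big),
\qquad z\in\mathbb C\setminus[0,\infty).
\]
The function $F$ is bounded, $F(\bar z)=\overline{F(z)}$, and for $y\ge0$
\[
h(y):=\frac1\pi\operatorname{Im}F(y+i0)
=\frac{\sin(\pi a\min\{y,1\})}{\pi}\exp\Big(-a\int_0^1\log|t-y|\,dt\Big).
\]

Let $K_\varepsilon$ be the boundary of the $\varepsilon$-neighbourhood of
$[0,\infty)$, oriented clockwise. Hankel's integral for $1/\Gamma$
\cite[Section 12.22]{WW} reads
\[
\frac{s^{a-1}}{\Gamma(a)}e^{-sm}
=\frac1{2\pi i}\int_{K_\varepsilon}e^{-sz}(m-z)^{-a}\,dz\qquad(s>0,\ m\ge0).
\]
Put $m=M$ and take expectations; Fubini's theorem applies because
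$|M-z|\ge\varepsilon$. Then let $\varepsilon\to0$, using that $F$ is bounded.
The result is
\[
\frac1s\,\Ex e^{-sM}=\frac{\Gamma(a)}{s^a}\int_0^\infty e^{-sy}h(y)\,dy .
\]
On the left stands the Laplace transform of the distribution function of $M$,
and on the right that of the convolution of $y^{a-1}$ with $h$. Therefore
\[
\Q^a(M\le x)=\int_0^xy^{a-1}h(x-y)\,dy\qquad(x\ge0).
\]
On $[0,1)$ we have $h(y)=\pi^{-1}e^ay^{-ay}(1-y)^{-a(1-y)}\sin(\pi ay)$. This is
a $\C^1$-function with $h(0)=0$, so $M$ has the density
\[
\int_0^x(x-y)^{a-1}h'(y)\,dy=x^a\int_0^1(1-r)^{a-1}h'(xr)\,dr .
\]
Computing $h'$ identifies the left side with \eqref{theta}. The right side is
continuous on $[0,1)$ and is $O(x^a)$ at $0$. If $a\le1$, then $h'>0$ on
$(0,\frac12)$, so $\vartheta_a>0$ on $(0,\frac12]$. Finally, reversing the order
of the Gamma increments shows that $M$ and $1-M$ have the same law. Thus
$\vartheta_a(x)=\vartheta_a(1-x)$, and the remaining claims follow.
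\end{proof}

\section{The Law of the Block Averages}\label{multi}

\begin{theorem}\label{density}
For all $\beta>0$ and $k\in\N$ we have $(J_k)_*\Q^\beta=m_k$. On $\Sigma_k$ the
density $\rho_k^\beta$ is continuous and strictly positive, and
\[
\rho_k^\beta(x)\le C_{\beta,k}\,[x_1(1-x_k)]^{\beta/(2k)-1}
\prod_{i=1}^{k-1}(x_{i+1}-x_i)^{\beta/k-1}.
\]
\end{theorem}

\begin{proof}
Let $a=\beta/k$, $x=J_kg$ and $y_i=g(i/k)$. Cut $(\gamma_t)_{t\le\beta}$ into
$k$ independent pieces of length $a$. The vector $y$ depends only on their total
increments, and these are independent of the normalized pieces. Hence
\[
x_i=y_{i-1}+(y_i-y_{i-1})M_i,
\]
where the $M_i$ have density $\vartheta_a$ and are independent of each other and
of $y$. Since $y$ has the Dirichlet density
$\Gamma(\beta)\Gamma(a)^{-k}\prod_i(y_i-y_{i-1})^{a-1}$, the pair $(x,y)$ has
the density
\[
\frac{\Gamma(\beta)}{\Gamma(a)^k}\prod_{i=1}^kq(x_i-y_{i-1},\,y_i-x_i),\qquad
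q(u,v)=(u+v)^{a-2}\,\vartheta_a\Big(\frac u{u+v}\Big),
\]
on $\{0<x_1<y_1<\dots<y_{k-1}<x_k<1\}$. Integration in $y$ gives \eqref{rho}.

By Proposition \ref{mean}, $\vartheta_a(z)\le C[z(1-z)]^{a/2-1}$, which says
that $q(u,v)\le C(uv)^{a/2-1}$. Substitute $y_i=x_i+r_i(x_{i+1}-x_i)$,
$0<r_i<1$, in \eqref{rho}. The new integrand is continuous in $x\in\Sigma_k$ and
is bounded by
\[
C\,[x_1(1-x_k)]^{a/2-1}\prod_{i=1}^{k-1}(x_{i+1}-x_i)^{a-1}[r_i(1-r_i)]^{a/2-1}.
\]
This proves the upper bound and, by dominated convergence, continuity.

Positivity is clear from \eqref{rho} once $\vartheta_a>0$ on $(0,1)$, so it
holds for $a\le1$. For $a>1$ choose an integer $n\ge a$. Under $\Q^a$, the
variable $M$ is the mean of the coordinates of $J_ng$, whose density is
continuous and positive on $\Sigma_n$ by the case just treated. Each
$z\in(0,1)$ is the mean of the coordinates of some point of $\Sigma_n$.
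Integration over a small ball about that point shows that $\vartheta_a\ge c>0$
almost everywhere near $z$. By continuity, $\vartheta_a(z)>0$.
\end{proof}

\section{Isomorphisms and Projections}

Note that $J_k\iota_k=\mathrm{id}$, that $J_k\G=\overline\Sigma_k$, and that
$\pi_k$ is the orthogonal projection of $L^2([0,1])$ onto the functions which
are constant on each $I_i$. The $\pi_k$ converge strongly to the identity. For
$g\in\G$, the oscillations of $g$ on $I_1,\dots,I_k$ add up to at most $1$, so
\begin{equation}\label{approx}
\|g-\pi_kg\|^2\le1/k .
\end{equation}

\subsection{Proof of Theorem \ref{iso}}

By Theorem \ref{density}, the map $U\mapsto U\circ J_k$ is unitary from
$L^2(m_k)$ onto $\V_k$. Its inverse is $u\mapsto u\circ\iota_k$. For
$U\in\C^1(\R^k)$ the chain rule gives
$\DD(U\circ J_k)=k\,\iota_k(\nabla U\circ J_k)$. Since
$\|\iota_kx\|^2=|x|^2/k$, it follows that
\[
\EE(U\circ J_k,V\circ J_k)=\E_k(U,V)\qquad(U,V\in\C^1(\R^k)).
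\]
Thus $\E_k$ inherits closability from $\EE$, and the unitary map identifies the
two closures and hence their semigroups. The gradient form \eqref{formk} is
Markovian and strongly local on $\C^1(\R^k)$, and both properties pass to the
closure \cite[Section 3.1]{FOT}. The closure is regular because $\C^1$-functions
are dense in $\C(\overline\Sigma_k)$ and $m_k$ has full support there. As
$\E_k(1,1)=0$, fact (a) of Section \ref{facts} gives recurrence and provides the
diffusion $X^k$. This proves (i) and (ii).

The maps $\iota_k$ and $\chi\circ\iota_k$ are homeomorphisms of
$\overline\Sigma_k$ onto their images. They therefore carry $X^k$ to continuous,
recurrent, reversible strong Markov processes on these images. The transition
law from any other point $g$ is by definition that from $\pi_kg$, which
preserves the strong Markov property. Finally,
$\Ex_gu(g^k_t)=T^k_t(u\circ\iota_k)(J_kg)$ for almost every $g$, and by (ii)
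this is \eqref{assoc}. \qed

\subsection{Proof of Theorem \ref{conv} (i)}\label{semi}

If $k$ divides $l$, then $J_k$ is a linear function of $J_l$, so
$\D_k\subset\D_l$. For $u$ as in \eqref{cyl}, the function $u\circ\pi_k\in\D_k$
arises by replacing each $\psi_j$ with $\pi_k\psi_j$. It converges to $u$
uniformly on $\G$, together with its gradient. Cylinder functions are dense in
$\D$, so
\begin{equation}\label{dist}
\inf_{v\in\D_k}\EE_\alpha(u-v,u-v)\longrightarrow0\qquad(u\in\D,\ \alpha>0).
\end{equation}
This proves the density statement and supplies the recovery sequences for Mosco
convergence. The other Mosco condition, the $\liminf$ inequality along weakly
convergent sequences, holds because each $(\EE,\D_k)$ is a restriction of the
closed, hence weakly lower semicontinuous, form $(\EE,\D)$.

For $f\in L^2(\G,\Q^\beta)$ and $v\in\D_k$ we have
\[
\EE_\alpha(\GG^k_\alpha f,v)=(f,v)=\EE_\alpha(\GG_\alpha f,v).
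\]
So $\GG^k_\alpha f$ is the $\EE_\alpha$-orthogonal projection of $\GG_\alpha f$
onto $\D_k$, and \eqref{dist} gives $\GG^k_\alpha f\to\GG_\alpha f$.

For $t>0$ put $\phi_t(r)=e^{t-t/r}$ and $\phi_t(0)=0$. The operators $\GG^k_1$
and $\GG_1$ are self-adjoint with spectrum in $[0,1]$, and
$\T^k_t=\phi_t(\GG^k_1)$, $\T_t=\phi_t(\GG_1)$. Polynomials in $\GG^k_1$
converge strongly, and $\phi_t$ is a uniform limit of polynomials on $[0,1]$.
Hence $\T^k_t\to\T_t$ strongly. For $t=0$, the operator $\T^k_0$ is the
projection onto $\V_k$, which tends strongly to the identity by \eqref{dist}.
\qed

\section{Convergence}

We prove Theorem \ref{conv} (ii). Since $\chi$ is an isometry, we may work with
the stationary processes $(g^k_t)$ and $(g_t)$ on $\G$.

\subsection{Finite Dimensional Distributions}\label{fdd}

Let $0=t_0<\dots<t_N$ and $u_0,\dots,u_N\in\C(\G)$, and put
$u^k_j=u_j\circ\pi_k$. By the Markov property and Theorem \ref{iso},
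\[
\Ex\prod_{j=0}^Nu_j(g^k_{t_j})=\int_\G u^k_0\,\T^k_{t_1}\Big(u^k_1\,
\T^k_{t_2-t_1}\big(u_2^k\cdots\T^k_{t_N-t_{N-1}}u^k_N\big)\Big)\,d\Q^\beta .
\]
By \eqref{approx}, $u^k_j\to u_j$ uniformly on $\G$, and the contractions
$\T^k_t$ converge strongly. The right side therefore tends to the same
expression without the superscripts $k$, which equals
$\Ex\prod_ju_j(g_{t_j})$. Such products span a dense subspace of
$\C(\G^{N+1})$, so the finite dimensional distributions converge.

\subsection{Tightness}

\begin{lemma}\label{gauss}
For all $k\in\N$, $\psi\in L^2([0,1])$ and $t\ge0$,
\[
\Ex\exp\langle\psi,g^k_t-g^k_0\rangle\le e^{t\|\psi\|^2}.
\]
\end{lemma}

\begin{proof}
Let $w(g)=\langle\psi,\pi_kg\rangle$. This function is bounded on $\G$ and has
the constant gradient $\pi_k\psi$. For $v=V\circ J_k$ with $V\in\C^1(\R^k)$ we
have $\DD(e^{\pm w}v)=e^{\pm w}(\DD v\pm v\,\pi_k\psi)$. It follows that
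multiplication by $e^{\pm w}$ extends to a bounded operator on $\D_k$. The mixed
terms cancel in $\langle\DD(e^wv),\DD(e^{-w}v)\rangle$, so
\[
\EE(e^wv,e^{-w}v)=\EE(v,v)-\|\pi_k\psi\|^2\|v\|_2^2\ge-\|\psi\|^2\|v\|_2^2 ,
\]
first for such $v$ and then, by continuity, for all $v\in\D_k$.

Now put $v_t=e^{-w}\,\T^k_te^w$. Then $v_0=1$, and for $t>0$ we have
$v_t\in\D_k$ and
\[
\frac d{dt}\|v_t\|_2^2=2\Big(\frac d{dt}\T^k_te^w,\,e^{-w}v_t\Big)
=-2\,\EE(e^wv_t,e^{-w}v_t)\le2\|\psi\|^2\|v_t\|_2^2 .
\]
Hence $\|v_t\|_2\le e^{t\|\psi\|^2}$. By Theorem \ref{iso}, the expectation in
the lemma equals $\int v_t\,d\Q^\beta$, which is at most $\|v_t\|_2$.
\end{proof}

Let $0<t\le1$ and $\Delta=g^k_t-g^k_0$. For a unit vector
$\varphi\in L^2([0,1])$, the lemma with $\psi=\pm\varphi/\sqrt t$ gives
$\Ex\exp(|\langle\varphi,\Delta\rangle|/\sqrt t)\le2e$. Thus
$\Ex|\langle\varphi,\Delta\rangle|^p\le C_pt^{p/2}$. For any $n\in\N$, let
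$\varphi_1,\dots,\varphi_n$ be an orthonormal basis of the range of $\pi_n$. By
\eqref{approx},
\[
\|\Delta\|^2=\|\pi_n\Delta\|^2+\|\Delta-\pi_n\Delta\|^2
\le\sum_{i=1}^n\langle\varphi_i,\Delta\rangle^2+\frac4n .
\]
For $p\ge2$, Minkowski's inequality in $L^{p/2}$ now yields
\[
\big(\Ex\|\Delta\|^p\big)^{2/p}\le C_p'\,nt+\frac4n .
\]
The choice $n=\lceil t^{-1/2}\rceil$ gives $\Ex\|\Delta\|^p\le C_p''t^{p/4}$.
For $t>1$ this is trivial, since $\|\Delta\|\le1$. By stationarity we have
proved \eqref{holder}. The case $p=8$, Section \ref{fdd} and fact (b) of Section
\ref{facts} complete the proof of Theorem \ref{conv}. \qed

\subsection{Final Remarks}

The convergence proof consists of Sections \ref{semi} and 6. It does not use
the formula for the density, only that $m_k$ is the image of $\Q^\beta$ under
$J_k$. It therefore applies to every probability measure of full support on
$\G$ for which the gradient form is closable.

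The bound \eqref{holder} passes to the limit, because $d_W$ is bounded and
continuous. By Kolmogorov's continuity theorem, the paths of the stationary
Wasserstein diffusion are almost surely locally H\"older continuous for $d_W$,
with every exponent below $1/4$.

\end{document}
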